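\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand\Z{\mathbb Z}
\newcommand\reals{\mathbb R}
\newcommand\complex{\mathbb C}
\newcommand\we{{\rm we}}
\newcommand\ap{{\rm ap}}
\newcommand\avex{{\rm ae}}
\newcommand\Loss{{\cal L}}
\newcommand\Band{{\cal P}}
\newcommand\e{\varepsilon}
\newcommand\slug{\hfill\rule{0.1in}{0.1in}\medskip}

\title{\bf An arcsine law for the average case\\
quantum complexity of the Boolean mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of quantum queries needed to approximate the mean of $n$ Boolean
variables is known up to constant factors, in the worst case and on the
average. We determine leading terms. On inputs with $k$ ones,
$T<\sqrt{k(n-k)}$ queries are asymptotically as useful as phase estimation of
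$k$ with bandwidth $\arcsin(T/\sqrt{k(n-k)})$. The lower bound holds for every
permutation invariant measure under which the distribution of $k$ varies slowly
at scale $n/T$, and a new algorithm matches it. We obtain the optimal success
probability at every accuracy and the optimal value of every moment of the
error. For example, worst case root mean square error $\e$, with
$1/n\le\e=o(1)$, takes $(1+o(1))\frac n2\sin\frac{\pi}{2n\e}$ queries.
\end{abstract}

\section{Introduction}

Estimating the fraction of ones among $n$ Boolean variables is a basic task for
which quantum queries are more powerful than classical ones. For error $\e$,
the algorithm of Brassard et al.~\cite{brassard} uses $O(\min\{\e^{-1},n\})$
queries, and Nayak and Wu \cite{nayak} proved that this order is necessary in
the worst case. The error of that algorithm is analyzed under several criteria
in \cite{hkw,kwas}.

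Papageorgiou \cite{papa} showed that the same order is necessary on the average.
His main theorem concerns measures that spread a constant part of their mass
evenly over an interval $I$ of Hamming weights with $k(n-k)=\Theta(n^2)$. It
states that average error $\e=o(|I|/n)$ requires $\Omega(\min\{\e^{-1},n\})$
queries. Later bounds for counting with small bias \cite{linlin,podder}, and for
symmetric functions beyond the worst case \cite{acg}, also leave constant
factors open.

Leading constants have been studied at the two ends of the range of accuracies.
For continuous amplitude estimation with a uniform prior, Lu and Lin
\cite{lulin} identify $\pi/(\sqrt6L)$ as the optimal root mean square error
after $L$ calls to a state preparation unitary. The key lemma of their lower
bound is supported there by a numerical computation. Moreover, a lower bound for
general unitaries need not hold for Boolean oracles. At the other end, van Dam
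\cite{vandam} recovers the whole input with $n/2+O(\sqrt n)$ queries, and Deng
et al.~\cite{deng} recently proved that exact counting with small constant error
probability has worst case complexity $n/2+\Theta(n^{1/3})$. On an input with
$k$ ones, the walk in their algorithm takes about $\sqrt{k(n-k)}$ steps.

In this paper we find the leading term throughout the range between these two
ends. It is governed by the quantity
$$\omega=\arcsin\frac{T}{\sqrt{k(n-k)}},$$
where $T<\sqrt{k(n-k)}$ is the number of queries. Up to a shift, the optimal
distributions of the error in the count are of the form $|\psi(m)|^2$,
$m\in\Z$, where the Fourier transform of $\psi$ is supported in
$[-\omega,\omega]$. Theorem 3.1 makes this precise for all bounded monotone
losses at once. In particular, near weight $k$ the best root mean square error
of the count is $\pi/(2\omega)$, and the best probability of finding the count
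exactly is $\omega/\pi$. This probability approaches $\frac12$ as $T$ approaches
$\sqrt{k(n-k)}$, and then jumps to $1$. That the count can be found beyond this
threshold is implicit in \cite{deng}. We know of no earlier determination of the
curve below it.

We apply the theorem to the three error criteria of \cite{papa}. For the average
probabilistic error, we extend the main theorem of \cite{papa} from confidence
$p>\frac12$ to every $p>0$. We give an explicit constant when $n\e\to\infty$,
and the best possible constant when $n\e\to0$. For the worst expected error we
give the leading term for every exponent $q$. For the average expected error we
give it for $q=1$, and we also give it for the average of the $q$th moment for
every $q$. We do not determine the best constant for the average probabilistic
error when $n\e\not\to0$, or for the average expected error when $q>1$.

Our lower bound uses the polynomial method \cite{beals} and Blekherman's
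description of symmetric sums of squares \cite{lpwy}. The new step shows that
the amplitudes are locally band limited, with bandwidth $\omega$. Band limited
functions are familiar in phase estimation \cite{imai}, and we borrow from
G\'orecki et al.~\cite{gorecki} the idea of absorbing a prior into the
amplitudes. Our algorithm does not use Grover iterations. It processes each
variable with a few weak queries, moving a Gram matrix along a segment as
Belovs and Yolcu do \cite{belovs}, and it merges the weak queries by a
truncation like that of \cite{vandam}. Only queries are counted as cost.

\section{Problem Definition}

For $X=(x_1,\dots,x_n)\in B_n=\{0,1\}^n$, let $|X|=\sum_l x_l$ be the count and
$a_X=|X|/n$ the mean. We write
$$\sigma_k=\sqrt{k(n-k)},\qquad \sigma_X=\sigma_{|X|}.$$

We use the model of \cite{beals}. A query is the map
$|l,y\rangle\mapsto|l,y\oplus x_l\rangle$. An algorithm alternates $T$ queries
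with fixed unitaries, and then measures. It obtains one of finitely many
outcomes $j$, with probability $p_X(j)$, and outputs a real number $\hat a(j)$.
Intermediate measurements can be deferred to the end, provided that every branch
makes at most $T$ queries. By \cite{beals}, $p_X(j)$ is a sum of squares of real
polynomials in $X$ of degree at most $T$.

For $0<p<1$ and $1\le q<\infty$, the probabilistic and expected errors on $X$
are
\begin{align*}
e(X,T,p)&=\min\{\gamma\ge0:\ \Pr(|a_X-\hat a|\le\gamma)\ge p\},\\
e^{(q)}(X,T)&=\Big(\sum_jp_X(j)\,|a_X-\hat a(j)|^q\Big)^{1/q}.
\end{align*}
Given a probability measure $\mu$ on $B_n$, the {\it average probabilistic},
{\it worst expected} and {\it average expected} errors of \cite{papa} are
\begin{align*}
e^{\ap}(B_n,T,p)&=\sum_X\mu(X)\,e(X,T,p),\\
e^{\we}(q,B_n,T)&=\max_Xe^{(q)}(X,T),\\
e^{\avex}(q,B_n,T)&=\sum_X\mu(X)\,e^{(q)}(X,T).
\end{align*}
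More generally, a {\it loss} is a nondecreasing function
$\ell:[0,\infty)\to[0,\infty)$ with $\ell(0)=0$. We apply it to the error in the
count and set
$$\Loss(\ell,X)=\sum_jp_X(j)\,\ell\big(n|a_X-\hat a(j)|\big).$$

We call $\mu$ {\it symmetric} if $\mu(X)$ depends only on $|X|$. For such a
measure let $w(k)=\mu\{X:|X|=k\}$, $k\in\Z$, and for $1\le T\le n$ let
$$D=D(\mu,T)=\max_{y\in\Z,\ 1\le y\le n/T}\ \sum_{k\in\Z}|w(k+y)-w(k)|.$$
Thus $D$ is small when $w$ varies slowly at scale $n/T$. If $w$ is unimodal,
then $D\le2(n/T)\max_kw(k)$. There are three main examples.
\begin{itemize}
\item Under $\mu_1$ the input is uniform on $B_n$, and $D=O(\sqrt n/T)$.
\item Under $\mu_2$ the count is uniform on $\{0,\dots,n\}$, and $D\le2/T$.
\item Under $\mu_I$ the count is uniform on a set $I$ of consecutive integers,
and $D\le2n/(T|I|)$.
\end{itemize}

In asymptotic statements $n\to\infty$, and $T$, $\mu$, $I$ and $\e$ depend on
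$n$. We call $(\mu,T)$ {\it admissible} if $\mu$ is symmetric, $T\le n$,
$T\to\infty$, $D\to0$, and
\begin{equation}
\lim_{\gamma\to0}\ \limsup_{n\to\infty}\
\mu\{X:|\sigma_X-T|\le\gamma n\}=0.
\label{eq:threshold}
\end{equation}
The last condition says that no mass sits at the threshold $\sigma_X=T$. The
pair $(\mu_2,T)$ is admissible whenever $T\le n$ and $T\to\infty$. The pair
$(\mu_1,T)$ is admissible when $T/\sqrt n\to\infty$ and $\limsup T/n<\frac12$.

Finally we define the problem to which counting will be reduced. For
$0<\omega\le\pi$, let $\Band(\omega)$ be the space of $\psi\in\ell^2(\Z)$ whose
transform $\hat\psi(\theta)=\sum_m\psi(m)e^{-im\theta}$ vanishes for
$\omega<|\theta|\le\pi$. Set
$$R(\ell,\omega)=\inf\Big\{\sum_{m\in\Z}\ell(|m-u|)\,|\psi(m)|^2:\
u\in\reals,\ \psi\in\Band(\omega),\ \|\psi\|=1\Big\}.$$
This is nonincreasing in $\omega$, and $R(\ell,\pi)=0$. We evaluate it in the
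Appendix. The {\it bandwidth} of $T$ queries is the nonincreasing function
$$\omega(s)=\begin{cases}\arcsin(T/s)&\text{if }s>T,\\
\pi&\text{if }s\le T,\end{cases}$$
and we write $\omega_X=\omega(\sigma_X)$. For $s>T$ we have
$|\omega'(s)|/\omega(s)\le(s^2-T^2)^{-1/2}\le1/(s-T)$. Hence, for
$0<\eta<\gamma$,
\begin{equation}
1\le\frac{\omega(\sigma-\eta n)}{\omega(\sigma+\eta n)}\le
e^{2\eta/(\gamma-\eta)}\qquad\text{whenever }|\sigma-T|>\gamma n.
\label{eq:ratio}
\end{equation}

\section{Average loss}

We first treat arbitrary losses and symmetric measures. All later results are
derived from the following theorem.

\begin{thm}
For every $\eta\in(0,1)$ there are constants $C,c>0$, depending only on $\eta$,
such that the following hold for all $1\le T\le n$.
\begin{enumerate}
\item For every symmetric measure $\mu$, every loss $\ell\le1$ and every
algorithm with $T$ queries,
$$\sum_X\mu(X)\Loss(\ell,X)\ge
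\sum_X\mu(X)R\big(\ell,\omega(\sigma_X-\eta n)\big)
-C\big(T^{-1/4}+D^{1/2}\big).$$
\item For every loss $\ell$ there is an algorithm with $T$ queries such that,
for every $X\in B_n$,
$$\Loss(\ell,X)\le R\big(\ell,\omega(\sigma_X+\eta n)\big)+C\ell(n)e^{-cT}.$$
\end{enumerate}
\end{thm}

In this section the implied constants depend only on $\eta$. By enlarging $C$,
we may assume that $T$ exceeds any given function of $\eta$.

For an integer $0\le h\le n/2$, let
$$\rho_h(k)=\prod_{l=0}^{h-1}(k-l)(n-k-l),\qquad 0\le k\le n,$$
and let $\rho_h(k)=0$ for all other integers $k$. It is positive for
$h\le k\le n-h$ and zero elsewhere. We use the following theorem of Blekherman,
which is stated and proved in \cite{lpwy}.

\begin{quote}
{\it A symmetric function on $B_n$ that is a sum of squares of real polynomials
of degree at most $T\le n/2$ is a finite sum of terms $\rho_h(|X|)f(|X|)^2$,
where $0\le h\le T$ and $f$ is a real polynomial of degree at most $T-h$.}
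\end{quote}

Let $V(h,t)\subset\ell^2(\Z)$ be the space of sequences $f\sqrt{\rho_h}$, where
$f$ is a polynomial of degree at most $t-h$. The next lemma shows that these
sequences are locally band limited, uniformly in $h$.

\begin{lem}
Let $k_0$ satisfy $\sigma:=\sigma_{k_0}>T+\eta n$, and let
$0\le h\le t\le(1+\eta)T-1$. Put $\omega=\omega(\sigma-\eta n)$ and
$L=n/\sqrt T$. Let $\chi(k)$ equal $1$ for $|k-k_0|\le L$, equal $0$ for
$|k-k_0|\ge2L$, and be linear in between. If $\Pi$ is the orthogonal projection
onto $\Band(\omega)$, then
$$\|(1-\Pi)\chi g\|=O(T^{-1/4})\,\|g\|\qquad\text{for all }g\in V(h,t).$$
\end{lem}

\noindent{\bf Proof:}
We find a difference operator that is small on $V(h,t)$, and then freeze its
coefficients at $k_0$. Sequences act on $\ell^2(\Z)$ by multiplication, and
$(Sg)(k)=g(k+1)$. Note that $t<\sigma\le n/2$. For $0\le k\le n-1$ set
$$\alpha(k)=\sqrt{(k+1)(n-k)},\qquad
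r(k)=\Big(1-\frac{h(n+1-h)}{\alpha(k)^2}\Big)_+^{1/2},$$
and set $\alpha(k)=r(k)=0$ otherwise. Define
$$M=1-rS,\qquad H=M^*\alpha^2M.$$
With $\tilde\alpha=\alpha r$ we have
\begin{align*}
(Hg)(k)={}&\big(\alpha(k)^2+\tilde\alpha(k-1)^2\big)g(k)\\
&-\alpha(k)\tilde\alpha(k)g(k+1)-\alpha(k-1)\tilde\alpha(k-1)g(k-1).
\end{align*}
Also $\tilde\alpha(k)^2=(k+1-h)(n-k-h)$ for $h-1\le k\le n-h$, and this vanishes
at both ends of that range. Put $b_+(k)=(k+1)(n-k-h)$ and
$b_-(k)=(k-h)(n-k+1)$. From
$$\frac{\rho_h(k+1)}{\rho_h(k)}=\frac{(k+1)(n-k-h)}{(k+1-h)(n-k)},
\qquad h\le k<n-h,$$
we obtain, for $h\le k\le n-h$,
\begin{align*}
\alpha(k)\tilde\alpha(k)\sqrt{\rho_h(k+1)}&=b_+(k)\sqrt{\rho_h(k)},\\
\alpha(k-1)\tilde\alpha(k-1)\sqrt{\rho_h(k-1)}&=b_-(k)\sqrt{\rho_h(k)}.
\end{align*}
In the same range $\alpha(k)^2+\tilde\alpha(k-1)^2=b_+(k)+b_-(k)+h(h+1)$.
Therefore $H(f\sqrt{\rho_h})=\tilde f\sqrt{\rho_h}$, where
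$$\tilde f(k)=b_+(k)\big(f(k)-f(k+1)\big)+b_-(k)\big(f(k)-f(k-1)\big)
+h(h+1)f(k).$$
Up to the last term, this is the classical difference operator of the Hahn
polynomials. We have $b_--b_+=(2h+2)k+{\rm const}$, and $b_-+b_+$ has leading
term $-2k^2$. So $f=k^m$ gives $\tilde f=(m+h)(m+h+1)k^m$ plus terms of lower
degree. Hence $V(h,t)$ is invariant under the self-adjoint operator $H$, whose
eigenvalues on it are at most $t(t+1)$. If $P$ is the orthogonal projection onto
$V(h,t)$, then
\begin{equation}
HP=PH,\qquad\|HP\|\le(1+\eta)^2T^2,\qquad\|\alpha MP\|\le(1+\eta)T.
\label{eq:hahn}
\end{equation}

Now let $r_0=r(k_0)$, $M_0=1-r_0S$ and $H_0=\sigma^2M_0^*M_0$. On the Fourier
side, $H_0$ is multiplication by $\sigma^2|1-r_0e^{i\theta}|^2$. For
$\omega\le|\theta|\le\pi$, the distance from $1$ to the ray of argument $\theta$
is at least $\sin\omega$. So, whatever the value of $r_0\ge0$, on the range of
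$1-\Pi$ we have
\begin{equation}
H_0\ge\Lambda^2,\qquad
\Lambda:=\sigma\sin\omega=\frac{\sigma T}{\sigma-\eta n}\ge(1+2\eta)T.
\label{eq:gap}
\end{equation}

Next we compare $H$ with $H_0$. We have
$\min\{k_0,n-k_0\}\ge\sigma^2/n\ge\eta^2n$. For large $T$ and
$|k-k_0|\le2L+1$, it follows that $\alpha(k)=\Theta(n)$ and
$\alpha(k)^2=\sigma^2+O(nL)$. Consequently
$$|r(k)^2-r_0^2|=O(hL/n^2)=O(T^{1/2}/n).$$
If $h/n$ is below a sufficiently small constant, then $r_0\ge\frac12$, and
$|r(k)-r_0|=O(T^{1/2}/n)$. Otherwise $T=\Theta(n)$, and
$|r(k)-r_0|\le|r(k)^2-r_0^2|^{1/2}=O(T^{-1/4})$. In both cases
$|r(k)-r_0|=O(T^{3/4}/n)$. Consider the operators $E_1=\chi M-M_0\chi$ and
$E_2=\chi M^*-M_0^*\chi$. Explicitly,
\begin{align*}
(E_1g)(k)&=\big(r_0\chi(k+1)-r(k)\chi(k)\big)g(k+1),\\
(E_2g)(k)&=\big(r_0\chi(k-1)-r(k-1)\chi(k)\big)g(k-1).
\end{align*}
Since $\chi$ has slope at most $1/L=T^{1/2}/n$, both have norm $O(T^{3/4}/n)$.
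Moving $\chi$ through $M^*\alpha^2M$ gives
\begin{equation}
\chi H=H_0\chi+\sigma M_0^*Y_1+Y_2,
\label{eq:comm}
\end{equation}
where
$$Y_1=\sigma E_1+\sigma^{-1}\chi(\alpha^2-\sigma^2)M,\qquad
Y_2=E_2\alpha^2M.$$
On the support of $\chi$ we have $|\alpha^2-\sigma^2|/(\sigma\alpha)=O(T^{-1/2})$,
and $\alpha\le n$ everywhere. So (\ref{eq:hahn}) yields $\|Y_1P\|=O(T^{3/4})$
and $\|Y_2P\|=O(T^{7/4})$.

We finish with the argument of Davis and Kahan \cite{davis}. Let
$\Gamma=(1-\Pi)\chi P$. The projection $\Pi$ commutes with $M_0$ and $M_0^*$, so
(\ref{eq:comm}) gives
$$H_0\Gamma=\Gamma HP-\sigma M_0^*(1-\Pi)Y_1P-(1-\Pi)Y_2P.$$
On the range of $1-\Pi$, the Fourier multipliers $H_0^{-1}$ and
$H_0^{-1}\sigma M_0^*$ have norms at most $\Lambda^{-2}$ and $\Lambda^{-1}$. By
(\ref{eq:hahn}) and (\ref{eq:gap}),
$$\|\Gamma\|\le\Big(\frac{1+\eta}{1+2\eta}\Big)^2\|\Gamma\|+O(T^{-1/4}).$$
Thus $\|\Gamma\|=O(T^{-1/4})$. \slug

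\noindent{\bf Proof of Theorem 3.1, first statement:}
We replace $w$ by a mixture of narrow distributions, each of which is the square
of a polynomial.

Let $d$ be the largest odd integer not exceeding $\eta T$. Let $W(y)$ be the
Chebyshev polynomial of degree $d$ evaluated at $y/n$, divided by $dy/n$. Then
$W$ is a polynomial of degree $d-1$, and
$$|W(y)|=\frac{|\sin(d\arcsin(y/n))|}{d|y|/n},\qquad0<|y|\le n.$$
So $|W(y)|\le n/(d|y|)$ in this range, and $|W(y)|\ge2/\pi$ for $|y|\le n/d$. In
particular $A:=\sum_{|y|\le n}W(y)^2\ge4n/(\pi^2d)$. The probability
distribution $\kappa(y)=W(y)^2/A$ on the integers $|y|\le n$ therefore satisfies
\begin{equation}
\sum_{|y|>s}\kappa(y)=O\Big(\frac n{Ts}\Big),\qquad s>0.
\label{eq:tail}
\end{equation}
By the triangle inequality, a shift by $y$ changes $w$ by at most
$(1+2|y|T/n)D$ in $\ell^1$ norm. Using this for $|y|\le D^{-1/2}n/T$, and
(\ref{eq:tail}) for the other $y$, we get $\|w*\kappa-w\|_1=O(D^{1/2})$.

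Let $\bar\Loss(k)\in[0,1]$ be the average of $\Loss(\ell,X)$ over $|X|=k$. It
now suffices to prove, for each $k_0\in\{0,\dots,n\}$, that
\begin{equation}
\sum_{k=0}^n\kappa(k-k_0)\bar\Loss(k)\ge R(\ell,\omega)-O(T^{-1/4}),
\qquad\omega=\omega(\sigma_{k_0}-\eta n),
\label{eq:local}
\end{equation}
and to average over $k_0$ with weights $w(k_0)$. If $\omega=\pi$ there is
nothing to prove. So assume $\sigma_{k_0}>T+\eta n$, which implies $T<n/2$.

For each outcome $j$, average $p_X(j)$ over all permutations of the variables.
The result is a symmetric sum of squares of polynomials of degree at most $T$,
and we expand it by Blekherman's theorem. Let $\nu$ index the terms
$\rho_{h_\nu}f_\nu^2$ obtained from all outcomes together. If the term $\nu$
comes from outcome $j$, put $u_\nu=n\hat a(j)$. Define
$$g_\nu(k)=A^{-1/2}\,W(k-k_0)f_\nu(k)\sqrt{\rho_{h_\nu}(k)}.$$
Then $g_\nu\in V(h_\nu,T+d-1)$. The outcome probabilities sum to one, so
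$\sum_\nu g_\nu(k)^2=\kappa(k-k_0)$ for $0\le k\le n$. The left side of
(\ref{eq:local}) equals
$$\sum_\nu\sum_k\ell(|k-u_\nu|)\,g_\nu(k)^2.$$

Take $\chi$ and $\Pi$ from Lemma 3.1 and put $\psi_\nu=\Pi\chi g_\nu$. By
(\ref{eq:tail}) with $s=L$,
$$1-O(T^{-1/2})\le\sum_\nu\|g_\nu\|^2\le1,\qquad
\sum_\nu\|(1-\chi)g_\nu\|^2=O(T^{-1/2}).$$
Together with Lemma 3.1 this gives $\sum_\nu\|g_\nu-\psi_\nu\|^2=O(T^{-1/2})$.
By the Cauchy--Schwarz inequality,
$\sum_{\nu,k}\big|g_\nu(k)^2-|\psi_\nu(k)|^2\big|=O(T^{-1/4})$. Since
$\ell\le1$ and $\psi_\nu\in\Band(\omega)$, the left side of (\ref{eq:local}) is
at least
$$\sum_\nu R(\ell,\omega)\|\psi_\nu\|^2-O(T^{-1/4})
=R(\ell,\omega)-O(T^{-1/4}).$$
This proves (\ref{eq:local}). \slug

\noindent{\bf Proof of Theorem 3.1, second statement:}
The algorithm produces the phase $e^{i\theta|X|}$ for a superposition of
frequencies $\theta$. It leaves behind a state that depends on $X$ but not on
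$\theta$, and so does not disturb the superposition. Allowing this residual
state is what reduces the cost from $\sigma_X\omega$ to $\sigma_X\sin\omega$.
All outputs for the count will lie in $[0,n]$, so the loss never exceeds
$\ell(n)$. We may assume that $\ell(n)>0$.

\smallskip
{\it Parameters.} Let $\delta=\eta^2/100$ and $J=\lceil\delta^{-3/2}\rceil$.
Query $\lceil\delta T\rceil\le2\delta T$ independent random positions, and let
$b$ be the point of $[\delta,1-\delta]$ nearest to the sample mean. By
Hoeffding's inequality,
\begin{equation}
|b-a_X|\le2\delta
\label{eq:rough}
\end{equation}
except with probability $2e^{-2\delta^3T}$. Set
$$v=\sqrt{b(1-b)}+\sqrt{2\delta},\quad s=n(v+4\delta),\quad
\beta=\min\{1,T/s\},\quad\omega=\omega(s).$$
We have $s\le n$, and hence $n\beta\ge T$. Under (\ref{eq:rough}) we also have
\begin{equation}
s\le\sigma_X+(2\sqrt{2\delta}+4\delta)n\le\sigma_X+\eta n.
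\label{eq:s}
\end{equation}
For $|\theta|\le\omega$ define
$$z_*=1-\delta\beta,\qquad z_\theta=z_*\sqrt{1-\beta^2}\,e^{i\theta}.$$
Then $|z_*-z_\theta|\le\beta$. This is clear if $\beta=1$. Otherwise
$\beta=\sin\omega$, and
$$|1-e^{i\theta}\cos\omega|^2=1-2\cos\theta\cos\omega+\cos^2\omega
\le\sin^2\omega.$$

\smallskip
{\it One variable.} To a variable $x\in\{0,1\}$ assign a register $\complex^3$,
whose third basis state we call {\it flagged}. A {\it weak query} is the map
${\rm diag}(1,1,(-1)^x)$. Suppose that the register is in state $\xi_x$, with
$\langle\xi_0,\xi_1\rangle=z$. Let $y_0,y_1\in\complex$ satisfy
\begin{equation}
\begin{pmatrix}1&z\\ \bar z&1\end{pmatrix}-
\begin{pmatrix}|y_0|^2&\bar y_0y_1\\ y_0\bar y_1&|y_1|^2\end{pmatrix}\succeq0.
\label{eq:psd}
\end{equation}
This difference is the Gram matrix of two vectors $\xi'_0,\xi'_1\in\complex^2$.
Families with equal Gram matrices are related by a unitary. So a unitary
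independent of $x$ maps $\xi_x$ to $(\xi'_x,y_x)$. The register is then flagged
with probability $|y_x|^2$, and a weak query changes the inner product from $z$
to $z-2\bar y_0y_1$.

Fix $\theta$ and start from a fixed state, so that $z=1$. In the first step take
$y_0=y_1=\sqrt{\delta\beta/2}$. Then (\ref{eq:psd}) holds and $z$ becomes $z_*$.
Next move from $z_*$ to $z_\theta$ along a segment, in $J$ equal steps. Write
$(z_*-z_\theta)/J=\varrho e^{i\phi}$, where $0\le\varrho\le\beta/J$, and in each
of these steps take
$$y_0=\sqrt{\frac\varrho2}\Big(\frac b{1-b}\Big)^{1/4},\qquad
y_1=e^{i\phi}\sqrt{\frac\varrho2}\Big(\frac{1-b}b\Big)^{1/4}.$$
On the segment $|z|\le z_*$, so the first matrix in (\ref{eq:psd}) has least
eigenvalue at least $\delta\beta$. The second matrix has norm
$$|y_0|^2+|y_1|^2=\frac\varrho{2\sqrt{b(1-b)}}\le\frac\beta{J\sqrt{2\delta}}
\le\delta\beta.$$
Hence (\ref{eq:psd}) holds at every step. Finally, fix unit vectors
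$\zeta_0,\zeta_1$ with inner product $z_*\sqrt{1-\beta^2}$, which does not
depend on $\theta$. The vectors $\zeta_0$ and $e^{i\theta}\zeta_1$ have inner
product $z_\theta$. So one more unitary brings the register to the state
$e^{i\theta x}\zeta_x$.

\smallskip
{\it All variables.} Choose $u$ and a unit vector $\psi\in\Band(\omega)$ that
attain $R(\ell,\omega)$ to within $\ell(n)e^{-T}$. By Carath\'eodory's theorem,
there are probabilities $\pi_\theta$ on finitely many
$\theta\in[-\omega,\omega]$ such that
$$\sum_\theta\pi_\theta e^{im\theta}=\frac1{2\pi}\int_{-\omega}^\omega
|\hat\psi(\theta)|^2e^{im\theta}\,d\theta,\qquad|m|\le n.$$
Prepare a control register in the state
$\sum_\theta\sqrt{\pi_\theta}\,|\theta\rangle$. Controlled on $\theta$, run the
procedure above on $n$ registers, one for each variable. The result is
$$\Phi_{|X|}\otimes\zeta_{x_1}\otimes\dots\otimes\zeta_{x_n},\qquad
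\Phi_k=\sum_\theta\sqrt{\pi_\theta}\,e^{ik\theta}|\theta\rangle.$$
By Parseval's identity, $\Phi_0,\dots,\Phi_n$ have the same Gram matrix as the
sequences $(\psi(k-j))_{j\in\Z}$, $0\le k\le n$. Hence there is a measurement of
the control register that returns $j$ with probability $|\psi(|X|-j)|^2$. As the
estimate of the count, output the point of $[0,n]$ nearest to $j+u$. There are
only finitely many such points, so a measurement with finitely many outcomes
suffices. The expected loss is at most $R(\ell,\omega)+\ell(n)e^{-T}$.

\smallskip
{\it The number of queries.} Each of the $J+1$ steps applies a weak query to all
$n$ registers. We replace it by an operation with a budget of $m$ ordinary
queries. This operation computes the positions of the first $m$ flagged
registers, applies the phase $(-1)^{x_l}$ for each such position $l$, and
uncomputes the positions. A query that is not needed is given the target
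$(|0\rangle+|1\rangle)/\sqrt2$, on which it acts trivially. The replacement is
exact on basis states with at most $m$ flags.

Give the first step the budget $\lfloor n\beta\delta\rfloor$, and each later
step the budget $\lfloor n\beta(v+\delta)/J\rfloor$. The total is at most
$$n\beta(v+2\delta)\le T\,\frac{v+2\delta}{v+4\delta}\le(1-2\delta)T.$$
With the initial sample, the algorithm never makes more than $T$ queries.

In the exact procedure, for fixed $X$ and $\theta$, the flags at a given step
are independent. Their expected number in the first step is $n\beta\delta/2$. In
a later step, under (\ref{eq:rough}), it is
$$n\varrho\,\frac{(1-a_X)b+a_X(1-b)}{2\sqrt{b(1-b)}}
\le n\varrho\Big(\sqrt{b(1-b)}+\frac\delta{\sqrt{b(1-b)}}\Big)
\le\frac{n\beta v}J.$$
Recall that $n\beta\ge T$ and $\sqrt{2\delta}\le v\le1$. By Chernoff's bound,
each budget is exceeded with probability at most $e^{-c'T}$, where $c'>0$
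depends only on $\eta$. So each replacement, applied to the exact state, causes
an error of norm at most $2e^{-c'T/2}$. All operations are unitary, so the final
state has error at most $2(J+1)e^{-c'T/2}$. Combining this with the probability
that (\ref{eq:rough}) fails, and using (\ref{eq:s}), we obtain the statement.
\slug

\section{Average probabilistic error}

We begin with the best probability of reaching a given accuracy. Let
$\lambda_N(\omega)$ be the largest eigenvalue of the $N\times N$ matrix with
entries $\sin(\omega(l-m))/(\pi(l-m))$ and diagonal $\omega/\pi$. This is the
matrix of Slepian's discrete concentration problem \cite{slepian}. Note that
$\lambda_1(\omega)=\omega/\pi$.

\begin{thm}
Let $(\mu,T)$ be admissible, let $\Delta=\Delta(n)\ge0$ be arbitrary, and put
$N=\lfloor2\Delta\rfloor+1$. Over all algorithms with $T$ queries,
$$\sup\ \sum_X\mu(X)\Pr\big(n|a_X-\hat a|\le\Delta\big)
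=\sum_X\mu(X)\lambda_N(\omega_X)+o(1).$$
\end{thm}

\noindent{\bf Proof:}
Apply Theorem 3.1 to the loss that is $1$ for $x>\Delta$ and $0$ otherwise. By
Lemma 7.1, for each fixed $\eta$ the supremum lies, up to $o(1)$, between
$$\sum_X\mu(X)\lambda_N\big(\omega(\sigma_X+\eta n)\big)\quad\text{and}\quad
\sum_X\mu(X)\lambda_N\big(\omega(\sigma_X-\eta n)\big).$$
So does the sum in the statement. By (\ref{eq:ratio}) and Lemma 7.1, the two
bounds differ by at most
$$\big(e^{2\eta/(\gamma-\eta)}-1\big)^{2/3}+\mu\{|\sigma_X-T|\le\gamma n\}.$$
Let $n\to\infty$, then $\eta\to0$, and then $\gamma\to0$, using
(\ref{eq:threshold}). \slug

The next theorem has the hypotheses of \cite[Theorem 3.1]{papa}, except that $p$
need not exceed $\frac12$. Its first two statements imply the conclusion
$T=\Omega(\min\{\e^{-1},n\})$ of that theorem.

\begin{thm}
Let $I$ be a set of consecutive integers with $|I|\to\infty$ and
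$k(n-k)=\Theta(n^2)$ on $I$. Let $\mu\ge c_0\mu_I$ pointwise, for a constant
$c_0>0$, and fix $p\in(0,1)$. Put
$$v_I=\frac1{|I|}\sum_{k\in I}\frac{\sigma_k}n,\qquad
\sigma_I=\max_{k\in I}\sigma_k,\qquad
T_I=\sigma_I\sin\big(\pi\min\{p,\tfrac12\}\big).$$
Suppose that $e^{\ap}(B_n,T,p)\le\e$, where $\e=o(|I|/n)$.
\begin{enumerate}
\item If $n\e\to\infty$, then $T\ge(1-o(1))\,\pi pc_0v_I/(4\e)$.
\item If $n\e=O(1)$, then $T=\Omega(n)$.
\item If $n\e\to0$, then $T\ge(1-o(1))T_I$. This is best possible, since
$(1+o(1))T_I$ queries suffice to make $e(X,T,p)=0$ for all $X$ with
$\sigma_X\le\sigma_I$.
\end{enumerate}
\end{thm}

\noindent{\bf Proof:}
If $n\,e(X,T,p)\le\Delta$, then on input $X$ the count is found to within
$\Delta$ with probability at least $p$. Let $I'\subseteq I$ be an interval for
which $(\mu_{I'},T)$ is admissible. Theorem 4.1 and the bound
$\lambda_N(\omega)\le N\omega/\pi$ of Lemma 7.1 give
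\begin{equation}
p\,\mu_{I'}\{X:n\,e(X,T,p)\le\Delta\}\le
\frac{\lfloor2\Delta\rfloor+1}\pi\max_{k\in I'}\omega(\sigma_k)+o(1).
\label{eq:markov}
\end{equation}

Suppose that the first statement fails. For some $\gamma\in(0,1)$, along a
subsequence, we may add idle queries so that
$T=\lfloor(1-\gamma)\pi pc_0v_I/(4\e)\rfloor$. Then $T=o(n)$ and
$T|I|/n\to\infty$. Split $I$ into a fixed number $m$ of intervals $I'$ of nearly
equal length. Each pair $(\mu_{I'},T)$ is admissible. Let
$v'=\min_{k\in I'}\sigma_k/n$, and take $\Delta=yn/T$ with $y>0$ fixed. Then
(\ref{eq:markov}) becomes
$$\mu_{I'}\{X:Te(X,T,p)>y\}\ge1-\frac{2y}{\pi pv'}-o(1).$$
Integrating over $0<y<\pi pv'/2$, by bounded convergence, shows that the
$\mu_{I'}$-average of $Te(X,T,p)$ is at least $\pi pv'/4-o(1)$. On each $I'$ the
ratio $\sigma_k/n$ varies by $O(1/m)$. Hence
$$T\e\ge\pi pc_0v_I/4-O(1/m)-o(1).$$
Since $v_I=\Theta(1)$, this contradicts the choice of $T$ when $m$ is large.

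For the second statement, suppose that $T=o(n)$ along a subsequence. Choose
$\e'\ge\e$ with $n\e'\to\infty$ so slowly that $\e'=o(|I|/n)$ and $T\e'\to0$.
This contradicts the first statement for $\e'$.

If the lower bound in the third statement fails, we may take
$T=\lfloor(1-\gamma)T_I\rfloor=\Theta(n)$ along a subsequence. The function
$\sigma_k$ has bounded slope on $I$. So there is an interval $I'\subseteq I$
with $|I'|=\Omega(|I|)$ on which $\sigma_k\ge(1-\gamma/2)\sigma_I$. The pair
$(\mu_{I'},T)$ is admissible, and $\omega(\sigma_k)\le(1-\gamma')\pi p$ on $I'$
for a constant $\gamma'>0$. By (\ref{eq:markov}) with $\Delta=\frac13$, we have
$e(X,T,p)>1/(3n)$ on a set of $\mu_{I'}$-measure at least $\gamma'-o(1)$. Thus
$\e=\Omega(1/n)$, a contradiction.

Conversely, let $T=\lceil(1+\gamma)T_I\rceil$ for a small $\gamma>0$. Fix $\eta$
with $\eta n\le\gamma\sigma_I/2$. If $\sigma_X\le\sigma_I$, then
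$\omega(\sigma_X+\eta n)$ exceeds $\pi p$ by at least a positive constant. (It
equals $\pi$ when $p\ge\frac12$.) Apply the second statement of Theorem 3.1 to
the loss that is $1$ for all $x>0$. For large $n$, the algorithm finds the count
exactly with probability at least $p$ on each such $X$. \slug

For $\mu=\mu_I$, the first statement is tight up to a factor that depends only
on $p$. Indeed, Theorem 3.1 with $\ell(x)=x^2$, Lemma 7.1 and Chebyshev's
inequality show that $(1+o(1))\pi v_I/(2\e\sqrt{1-p})$ queries suffice.

We close this section with two consequences for counting. The first concerns
$\mu_1$ and $\mu_2$, and the second concerns the worst case.

\begin{cor}
Let $T/n\to\tau\in(0,\frac12)$. The optimal probability of finding $|X|$ exactly
tends to
$$\frac{\arcsin2\tau}\pi\quad\text{under }\mu_1,\qquad\qquad
\tau+\frac{1-\sqrt{1-4\tau^2}}2\quad\text{under }\mu_2.$$
\end{cor}

\noindent{\bf Proof:}
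Use Theorem 4.1 with $\Delta=0$. Under $\mu_1$, $\sigma_X/n\to\frac12$ in
probability. Under $\mu_2$, $y=|1-2a_X|$ is asymptotically uniform on $[0,1]$.
With $y_0=\sqrt{1-4\tau^2}$, the limit is
$$1-y_0+\frac1\pi\int_0^{y_0}\arcsin\frac{2\tau}{\sqrt{1-y^2}}\,dy.$$
Integration by parts shows that the integral equals
$$\frac{\pi y_0}2-2\tau\int_0^{y_0}\frac{y^2\,dy}{(1-y^2)\sqrt{y_0^2-y^2}}
=\frac{\pi y_0}2-2\tau\Big(\frac\pi{4\tau}-\frac\pi2\Big),$$
which gives the stated value. \slug

\begin{cor}
Let $T\to\infty$ and $\limsup T/n<\frac12$. The best probability with which $T$
queries can find the count to within $\Delta$ on every input is
$\lambda_{\lfloor2\Delta\rfloor+1}(\arcsin(2T/n))+o(1)$.
\end{cor}

\noindent{\bf Proof:}
Let $I_0=\{k:|k-n/2|\le n/\sqrt T\}$. The pair $(\mu_{I_0},T)$ is admissible,
and $\sigma_k=n/2-o(n)$ on $I_0$. So Theorem 4.1 bounds the probability from
above. The second statement of Theorem 3.1 bounds it from below, because
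$\sigma_X\le n/2$ for all $X$. By (\ref{eq:ratio}) and Lemma 7.1, the two bounds
agree as $\eta\to0$. \slug

\section{Worst expected error}

The optimal worst expected error has order $1/T$ by \cite{hkw,papa}. To give its
leading term, define
$$C_q(\omega)=\omega^qR(x^q,\omega),\qquad0<\omega\le\pi/2.$$
By Lemma 7.1, $C_2\equiv\pi^2/4$. By Lemma 7.2, $C_q$ extends to a positive
continuous function on $[0,\pi/2]$. The formula for $C_q(0)$ in that lemma is
the variational definition of the least Dirichlet eigenvalue of
$(-d^2/dx^2)^{q/2}$ on $(-1,1)$. It is known that $C_1(0)=1.1577\ldots$
\cite{kkms}.

\begin{thm}
Fix $q\in[1,\infty)$. Let $T\to\infty$ and $\limsup T/n<\frac12$, and put
$\omega_*=\arcsin(2T/n)$. Over all algorithms with $T$ queries,
$$\inf e^{\we}(q,B_n,T)=(1+o(1))\,\frac{C_q(\omega_*)^{1/q}}{n\,\omega_*}.$$
\end{thm}

\noindent{\bf Proof:}
Let $G(s)=(T/n)^qR(x^q,\omega(s))$. This function is nondecreasing, it vanishes
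for $s\le T$, and
$$G(s)=\Big(\frac T{n\,\omega(s)}\Big)^qC_q(\omega(s)),\qquad s>T.$$
Since $\omega(s)\ge T/s$ for $s>T$, it is uniformly bounded for $s\le2n$. By
(\ref{eq:ratio}) and the uniform continuity of $C_q$, for each $\gamma>0$,
\begin{equation}
G(\sigma+\eta n)-G(\sigma-\eta n)\to0\quad\text{as }\eta\to0,
\label{eq:Gcont}
\end{equation}
uniformly in $n$, $T$ and $\sigma\le n/2$ with $|\sigma-T|>\gamma n$.

Fix $\eta$. The second statement of Theorem 3.1, with $\ell(x)=(Tx/n)^q$, gives
an algorithm with
\begin{equation}
T^qe^{(q)}(X,T)^q\le G(\sigma_X+\eta n)+CT^qe^{-cT}\qquad\text{for all }X.
\label{eq:momup}
\end{equation}

For the lower bound, fix $K>0$ and take $\ell(x)=\min\{1,Tx/(Kn)\}^q$. Then
$(Tx/n)^q\ge K^q\ell(x)$. If $\omega=\omega(\sigma_X-\eta n)$ is not $\pi$, then
$\omega\ge T/n$, and so
$$K^q\ell(x)\ge\Big(\frac T{n\omega}\Big)^q\min\{\omega x,K\}^q.$$
In the notation of Lemma 7.2, it follows that
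$$K^qR(\ell,\omega)\ge G(\sigma_X-\eta n)-\|C_q-C_{q,K}\|_\infty.$$
This also holds when $\omega=\pi$. Apply the first statement of Theorem 3.1, let
$n\to\infty$, and then let $K\to\infty$. For every symmetric $\mu$ with $D\to0$,
and uniformly over all algorithms, we obtain
\begin{equation}
T^q\sum_X\mu(X)e^{(q)}(X,T)^q\ge\sum_X\mu(X)G(\sigma_X-\eta n)-o(1).
\label{eq:momlow}
\end{equation}

Now use (\ref{eq:momup}) with $\sigma_X\le n/2$, and (\ref{eq:momlow}) with the
measure $\mu_{I_0}$ of Corollary 4.2. By (\ref{eq:Gcont}),
$T^q\inf e^{\we}(q,B_n,T)^q=G(n/2)+o(1)$. Finally, $G(n/2)$ is bounded away from
zero, because $T/(n\omega_*)\ge1/\pi$. \slug

For $q=2$ we can invert this relation explicitly.

\begin{cor}
Let $\e\to0$ and $\log(1/\e)=o(n)$. The least number of queries for which
$e^{\we}(2,B_n,T)\le\e$ is achievable is
$$T(\e)=(1+o(1))\,\frac n2\,\sin\frac\pi{2\max\{1,n\e\}}.$$
\end{cor}

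\noindent{\bf Proof:}
Let $T_0$ be the right side without the factor $1+o(1)$, and fix a small
$\gamma>0$. By Theorem 5.1 and the convexity of $\arcsin$ on $[0,1]$, the error
with $\lfloor(1-\gamma)T_0\rfloor$ queries is at least
$(1-o(1))\max\{\e,1/n\}/(1-\gamma)$. This exceeds $\e$ for large $n$.

With $T=\lceil(1+\gamma)T_0\rceil$, use (\ref{eq:momup}) for $\eta=\gamma/4$.
The bandwidth $\omega(n/2+\eta n)$ is $\pi$ if $n\e\le1$. Otherwise it is either
$\pi$ or at least $\frac{1+\gamma}{1+\gamma/2}\cdot\frac\pi{2n\e}$. So the
squared error is at most
$\big(\frac{1+\gamma/2}{1+\gamma}\big)^2\e^2+Ce^{-cT}$. The last term is
$o(\e^2)$, since $T=\Theta(\min\{\e^{-1},n\})$ and $\log(1/\e)=o(n)$. \slug

Thus $T(\e)\sim\pi/(4\e)$ when $n\e\to\infty$. For a fixed root mean square
error $\Delta\ge1$ in the count, the cost is asymptotically
$\frac n2\sin\frac\pi{2\Delta}$. This is strictly less than the value
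$\pi n/(4\Delta)$ that the first formula would suggest.

\section{Average expected error}

The estimates of the previous section also determine the moments of the error
when the input is random.

\begin{thm}
Fix $q\in[1,\infty)$ and let $(\mu,T)$ be admissible. Over all algorithms with
$T$ queries,
$$\inf\sum_X\mu(X)\,e^{(q)}(X,T)^q
=\sum_{X:\,\sigma_X>T}\mu(X)\,\frac{C_q(\omega_X)}{(n\,\omega_X)^q}+o(T^{-q}).$$
If moreover $T=o(n)$, the right side equals
$$T^{-q}\Big(C_q(0)\sum_X\mu(X)\big(a_X(1-a_X)\big)^{q/2}+o(1)\Big).$$
\end{thm}

\noindent{\bf Proof:}
The derivations of (\ref{eq:Gcont}), (\ref{eq:momup}) and (\ref{eq:momlow}) did
not use the assumption $\limsup T/n<\frac12$. So, up to $o(1)$, the infimum
multiplied by $T^q$ lies between the averages of $G(\sigma_X-\eta n)$ and
$G(\sigma_X+\eta n)$. So does the average of $G(\sigma_X)$. The function $G$ is
bounded. By (\ref{eq:threshold}) and (\ref{eq:Gcont}), the gap between the two
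averages vanishes when $n\to\infty$ and then $\eta\to0$. This proves the first
formula.

If $T=o(n)$, then $\omega_X\sim T/\sigma_X\to0$ uniformly for
$\sigma_X\ge\gamma n$. For the other inputs $G(\sigma_X)=O(\gamma^q)$. Letting
$\gamma\to0$ gives the second formula. \slug

For $q=1$ the left side is the optimal value of $e^{\avex}(1,B_n,T)$. For $q>1$,
Jensen's inequality places the optimal value of $e^{\avex}(q,B_n,T)$ between
that value and the $q$th root of the expression in the theorem. For our three
examples we conclude the following.
\begin{itemize}
\item Let $I$ and $\mu\ge c_0\mu_I$ be as in Theorem 4.2, with $T=o(n)$ and
$T|I|/n\to\infty$. Then $e^{\avex}(q,B_n,T)\ge(c_0C_1(0)v_I-o(1))/T$ for every
$q$. Equality is attainable for $q=1$ and $\mu=\mu_I$, $c_0=1$. This is a sharp
form of \cite[Theorem 5.1]{papa}.
\item For $\mu_1$, with $T/\sqrt n\to\infty$ and $\limsup T/n<\frac12$, the
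optimal average $q$th moment is asymptotically equal to the optimal worst case
$q$th moment. Averaging does not even improve the constant. Some condition like
$D\to0$ is needed here, since the constant output $\frac12$ already has error
$O(n^{-1/2})$.
\item For $\mu_2$, with $T\to\infty$ and $T=o(n)$, the optimal mean absolute
error is asymptotic to $\pi C_1(0)/(8T)$. The optimal root mean square error is
asymptotic to $\pi/(2\sqrt6\,T)$. The latter agrees with the value in
\cite{lulin} when one Boolean query is matched with two calls to the state
preparation unitary.
\end{itemize}

\section{Appendix}

We collect the facts about $R$ that were used above. The extremal problems in
the first lemma are classical; see \cite{imai,slepian}.

\begin{lem}
For $0<\omega<\pi$ we have $R(x^2,\omega)=\pi^2/(4\omega^2)$. If $\ell$ is the
indicator of $x>\Delta$, and $N=\lfloor2\Delta\rfloor+1$, then
$R(\ell,\omega)=1-\lambda_N(\omega)$ for $0<\omega\le\pi$. Moreover,
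$\lambda_N(\omega)\le N\omega/\pi$, and
$$0\le\lambda_N(\omega')-\lambda_N(\omega)\le(\omega'/\omega-1)^{2/3},
\qquad0<\omega\le\omega'\le\pi.$$
\end{lem}

\noindent{\bf Proof:}
Suppose that $\sum_m(m-u)^2|\psi(m)|^2$ is finite. Then
$F(\theta)=e^{iu\theta}\hat\psi(\theta)$ is absolutely continuous and vanishes
at $\pm\omega$, and the sum equals $\frac1{2\pi}\int_{-\omega}^\omega|F'|^2$. By
Wirtinger's inequality this is at least $\pi^2/(4\omega^2)$. Equality holds when
$F$ is proportional to $\cos(\pi\theta/(2\omega))$ on $[-\omega,\omega]$.

The interval $[u-\Delta,u+\Delta]$ contains at most $N$ integers, and it
contains exactly $N$ for a suitable $u$. Let $Q$ project onto $N$ consecutive
coordinates, and let $\Pi$ project onto $\Band(\omega)$. The largest mass that a
unit vector of $\Band(\omega)$ can place on these coordinates is
$\|Q\Pi\|^2=\|Q\Pi Q\|=\lambda_N(\omega)$.

The matrix $Q\Pi Q$ is positive semidefinite with trace $y=N\omega/\pi$, so
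$\lambda_N(\omega)\le y$. Passing to $\omega'=(1+\xi)\omega$ adds a positive
semidefinite matrix of trace $\xi y$. On the other hand, Chebyshev's inequality
and the first claim, with $\Delta\uparrow N/2$, give
$1-\lambda_N(\omega)\le y^{-2}$. So the increase is at most
$\min\{\xi y,y^{-2}\}\le\xi^{2/3}$. \slug

Let ${\cal W}$ be the set of unit vectors $\varphi\in L^2(\reals)$ whose Fourier
transform is supported in $[-1,1]$.

\begin{lem}
Fix $q\ge1$. For $K>0$ let $C_{q,K}(\omega)=R(\min\{\omega x,K\}^q,\omega)$. The
functions $C_{q,K}$ and $C_q$ extend continuously to $[0,\pi/2]$, and
$C_{q,K}\to C_q$ uniformly as $K\to\infty$. Moreover, $C_q>0$, and
$$C_q(0)=\inf_{\varphi\in{\cal W}}\int|x|^q|\varphi(x)|^2\,dx.$$
\end{lem}

\noindent{\bf Proof:}
By the Cauchy--Schwarz inequality, $|\varphi|$ and $|\varphi'|$ are at most
$\pi^{-1/2}$ for $\varphi\in{\cal W}$. After an integer shift we may assume that
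$u\in[0,1]$. For $0<\omega\le\pi/2$, the formula
$\psi(m)=\sqrt\omega\,\varphi(\omega(m-u))$ is a bijection from ${\cal W}$ onto
the unit vectors of $\Band(\omega)$, because
$\hat\psi(\theta)=\omega^{-1/2}e^{-iu\theta}\hat\varphi(\theta/\omega)$.

Let $\nu_{\varphi,u,\omega}$ be the probability measure with mass
$\omega|\varphi(x)|^2$ at each point $x=\omega(m-u)$. Let $\nu_{\varphi,u,0}$
have density $|\varphi|^2$. Then
$$C_{q,K}(\omega)=\inf_{\varphi,u}\int\min\{|x|,K\}^q\,d\nu_{\varphi,u,\omega},
\qquad C_q(\omega)=\inf_{\varphi,u}\int|x|^q\,d\nu_{\varphi,u,\omega},$$
and we take these formulas as the definitions at $\omega=0$. Choosing a Schwartz
function $\varphi$ shows that $C_q$ is bounded. Each of the measures gives
$[-\frac12,\frac12]$ mass at most $(1+\omega)/\pi<1$, so $C_q>0$.

The truncated moment equals $K^q-\int(K^q-|x|^q)_+\,d\nu_{\varphi,u,\omega}$.
The last integral is a Riemann sum, with step $\omega$, of a function supported
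in $[-K,K]$ whose Lipschitz constant is bounded independently of $\varphi$. So
the truncated moments are equicontinuous in $\omega\in[0,\pi/2]$, and $C_{q,K}$
is continuous.

Next fix $\omega$, and let $(\varphi_K,u_K)$ attain $C_{q,K}(\omega)$ to within
$1/K$. Along a sequence $K\to\infty$, we have $u_K\to u$, and
$\varphi_K\to\varphi$ weakly in $L^2$ and locally uniformly. By Markov's
inequality the corresponding measures are tight. So the limit measure has mass
one, which means that $\varphi\in{\cal W}$. Fatou's lemma now gives
$C_{q,K}(\omega)\uparrow C_q(\omega)$. In particular, $C_q$ is lower
semicontinuous.

Finally, suppose that $\nu_0=\nu_{\varphi,u,\omega_0}$ has a finite $q$th
moment. Let $F$ be a Schwartz function whose Fourier transform is $1$ on
$[-1,1]$ and $0$ outside $[-2,2]$. If $\omega_0=0$, then $\varphi=\varphi*F$.
Otherwise $2\pi/\omega_0\ge4$, and the sampling theorem gives
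$$\varphi(x)=\omega_0\sum_m\varphi(x_m)F(x-x_m),\qquad x_m=\omega_0(m-u).$$
In both cases the Cauchy--Schwarz inequality gives
$|\varphi(x)|^2=O\big(\int|F(x-y)|\,d\nu_0(y)\big)$. Since
$1+|x|\le(1+|x-y|)(1+|y|)$, we obtain
$$\sum_{j\in\Z}\ \sup_{j\le x\le j+1}|x|^q|\varphi(x)|^2
=O\Big(\int(1+|y|)^q\,d\nu_0(y)\Big)<\infty.$$
A unit interval contains at most $1+1/\omega$ grid points. Hence the truncated
moments of $\nu_{\varphi,u,\omega}$ converge to its $q$th moment uniformly in
$\omega$, and that moment is finite and continuous in $\omega$. Thus $C_q$ is an
infimum of continuous functions, and so it is also upper semicontinuous. The
uniform convergence of $C_{q,K}$ follows from Dini's theorem. \slug

\end{document}
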